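\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\osc}{osc}
\newcommand{\R}{\mathbb R}
\newcommand{\tN}{\widetilde{\mathcal N}}
\newcommand{\one}{\mathbf 1}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}

\begin{document}

\title[An energy proof of regularity for DKP operators]{The $L^p$-regularity problem for Dahlberg--Kenig--Pipher operators from two energy inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the regularity problem is solvable in $L^p$, for some $p>1$, for real uniformly elliptic operators on $\R^n_+$ that satisfy the weak Dahlberg--Kenig--Pipher condition with an arbitrary constant $M$. The proof works for $1<p\le 1+e^{-C(1+M^2)}$. It relies on interior elliptic estimates and textbook facts about the Poisson integral. It does not use the $L^p$ Dirichlet problem, elliptic measure, Green functions, perturbation theorems or changes of variable. The argument also applies in $\R^n\setminus\R^d$.
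\end{abstract}

\maketitle

\noindent{\bf Keywords:} regularity problem, Dahlberg--Kenig--Pipher operators, Carleson measures, bounded supersolutions.

\medskip\noindent{\bf AMS classification:} 35J25 (primary), 42B37, 35J70.

\tableofcontents

\section{Introduction}

Ellipticity alone does not allow one to solve boundary value problems for $L=-\diver A\nabla$ with data in $L^p$, because the elliptic measure can be singular \cite{CFK81}. Dahlberg proposed to assume that $t|\nabla A|^2\,dx\,dt$ is a Carleson measure, and Kenig and Pipher \cite{KP01} showed that the Dirichlet problem is then solvable in $L^p$ for some finite $p$. This hypothesis, now called the DKP condition, was later relaxed to conditions on the oscillation of $A$; see for instance \cite{DPP07,FLM}.

In the regularity problem the datum has a gradient in $L^p$, and one asks for a non-tangential bound on the gradient of the solution \cite{KP93}. For DKP operators with a small Carleson constant it was solved in \cite{DPR17}. Large constants were reached independently by Dindo\v s, Hofmann and Pipher \cite{DHP23} above Lipschitz graphs, and by Mourgoglou, Poggi and Tolsa \cite{MPT} in much rougher domains. By contrast, a recent preprint \cite{Mou26} shows that the Neumann problem can fail for large constants.

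The work closest to ours is that of Feneuil \cite{Fen23}, who gave the shortest proof that we know of and extended the theorem to the weak-DKP class defined below. Like \cite{DHP23} and \cite{MPT}, he starts from the solvability of the Dirichlet problem for the adjoint operator $L^*$. He normalizes the last row of $A$ by means of the change of variable of \cite{Fen22} and Carleson perturbation theorems for both boundary value problems. He then concludes with the square function estimate of \cite{KP95,DFM23} for the adjoint Poisson problem, which rests on estimates for the Green function and the elliptic measure.

In this article we prove Feneuil's theorem without any of these results. They are replaced by two energy inequalities, each obtained from an explicit choice of test functions.

\subsection{Precise statements}
Let $n\ge2$. Points of $\R^n_+$ are written $X=(x,t)$, with $x\in\R^{n-1}$ and $t>0$. The matrix $A$ is real and measurable, need not be symmetric, and satisfies
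\begin{equation}\label{ell}
A(X)\xi\cdot\xi\ge\lambda|\xi|^2,\qquad |A(X)\xi|\le\lambda^{-1}|\xi|\qquad(X\in\R^n_+,\ \xi\in\R^n)
\end{equation}
for some $\lambda\in(0,1]$. We set $L:=-\diver A\nabla$ and $L^*:=-\diver A^T\nabla$.

Let $H$ be the completion of $C_0^\infty(\R^n_+)$ for the norm $\|\nabla v\|_2$, and let $P$ denote the Poisson extension. For $f\in C_0^\infty(\R^{n-1})$, let $u_f$ be the unique weak solution of $Lu=0$ with $u_f-Pf\in H$. This is the usual solution of the continuous Dirichlet problem: it is continuous up to the boundary, equals $f$ there, and $|u_f|\le\|f\|_\infty$.

Balls of $\R^{n-1}$ are denoted by $D(x,r)$. We use the cones $\Gamma(x):=\{(y,t):|y-x|<t\}$, the Whitney regions
\[
W(X):=D(x,2t)\times(t,2t),\qquad W^*(X):=D(x,3t)\times(t/2,3t),
\]
and the maximal function
\[
\tN(G)(x):=\sup_{X\in\Gamma(x)}\Big(\fint_{W(X)}|G|^2\Big)^{1/2}.
\]
We write $a\in CM(M)$, or just $a\in CM$, when
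\[
\fint_{D(x_0,r)}\int_0^r a(x,t)^2\,\frac{dt}t\,dx\le M^2\qquad\text{for all }x_0\in\R^{n-1},\ r>0.
\]

\begin{definition}
The operator $L$ is weak-DKP with constant $M$ if \eqref{ell} holds and the function
\[
\osc_A(X):=\inf_{A_0\text{ constant}}\Big(\fint_{W(X)}|A-A_0|^2\Big)^{1/2}
\]
belongs to $CM(M)$.
\end{definition}

In \cite{Fen23} the averages over $W(X)$ are taken with respect to $dx\,dt/t$, which only changes constants. The following is the main theorem of that paper, with an explicit range of exponents.

\begin{theorem}\label{main}
Let $L$ be weak-DKP with constant $M$. There is $C_0=C_0(n,\lambda)>0$ such that the regularity problem for $L$ is solvable in $L^p$ whenever $1<p\le1+e^{-C_0(1+M^2)}$. That is,
\begin{equation}\label{Rp}
\|\tN(\nabla u_f)\|_{L^p(\R^{n-1})}\le C\|\nabla f\|_{L^p(\R^{n-1})}\qquad\text{for all }f\in C_0^\infty(\R^{n-1}),
\end{equation}
where $C$ depends only on $n$, $\lambda$, $M$ and $p$.
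\end{theorem}

The estimate \eqref{Rp} implies that the Dirichlet problem for $L^*$ is solvable in $L^{p'}$; see \cite[Theorem 5.4]{KP93} and \cite[Theorem 1.5]{DFM23}. The result that the earlier proofs start from is therefore a consequence of ours. We do not address the optimal range of $p$, for which see \cite{DHP23,MPT}.

Here is the idea. Let $B$ be a smoothed version of $A$, and put $\tau=t/B_{nn}$ and $h=Pf$. The function
\[
z=\frac{u_f-h}{\tau}+(B\nabla h)_n
\]
is a difference quotient that stands in for the conormal derivative of $u_f$. We pair it with a harmonic majorant $\rho$ of $|\nabla h|$. The functions $\tau$, $\tau z$ and $\tau\rho$ solve $Lw=0$ up to errors in divergence form. By convexity, $\tau(z^2+\rho^2)^{p/2}$ is a subsolution up to errors, and the only error that is not controlled by $f$ carries a factor $p-1$. We integrate this inequality against a bounded supersolution of $L^*$, and absorb that error by taking $p$ close to $1$. The supersolution comes from a Schr\"odinger equation, and its construction (Proposition \ref{weight}) is the step that handles large $M$.

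Several of the ingredients are borrowed. The smoothing of $A$ is that of \cite{DPP07,Fen23}. The comparison of $u_f$ with the harmonic extension is taken from \cite{Fen23}. Identity \eqref{swap} is a pointwise form of the integration by parts used there; this device and the division by $B_{nn}$ go back to \cite{KP01,DPP07}. Deducing a Carleson embedding from a bounded supersolution is the idea of Uchiyama's lemma; see \cite{PTW07}. The logarithmic test function is Moser's. Logarithms of solutions of DKP equations are also estimated in \cite{FLM}, with the $A_\infty$ property of elliptic measure as an input. The convexity computation is of Kato--Picone type, and is related to the $p$-adapted square function of \cite{DPP07}. The use of the factor $p-1$ was suggested by the reverse H\"older inequality for exponentials of BMO martingales \cite{Kaz94}. Finally, Proposition \ref{linear} is a known duality; compare \cite[Lemma 2.8]{KP95} and \cite{HR13}.

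Section \ref{S2} lists the classical facts that we use and proves four short propositions. Section \ref{S3} proves Theorem \ref{main} and then treats boundaries of higher codimension.

Unless stated otherwise, constants in $\lesssim$ and $O(\cdot)$ depend only on $n$ and $\lambda$, and $C_p$ may also depend on $p$. Double integrals are over $\R^n_+$ with respect to $dx\,dt$, and differential identities hold in the sense of distributions.

\section{Preliminaries}\label{S2}

\subsection{Classical estimates}
The space $H$ consists of the functions $v\in W^{1,2}_{loc}(\R^n_+)$ with $\nabla v\in L^2$ and $v/t\in L^2$. These satisfy Hardy's inequality $\|v/t\|_2\le2\|\nabla v\|_2$. A nonnegative $v\in H$ is the limit, in $H$ and almost everywhere, of functions $\varphi_j\in C_0^\infty(\R^n_+)$ with $0\le\varphi_j\le\sup v$.

We need two interior estimates. If $Lu=0$ and $c\in\R$, then Caccioppoli's inequality and local boundedness \cite[Theorem 4.1]{HL} give
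\begin{equation}\label{cacc}
\Big(\fint_{W(X)}|\nabla u|^2\Big)^{1/2}\lesssim\frac1t\fint_{W^*(X)}|u-c|.
\end{equation}
If $\psi\ge0$ solves $L^*\psi+q\psi=0$ with $0\le q\le K^2/t^2$, and $U$ is the ball of center $(x,t)$ and radius $t/2$, then Harnack's inequality \cite[Theorem 8.20]{GT} gives
\begin{equation}\label{harnack}
\sup_U\psi\le C(n,\lambda,K)\inf_U\psi.
\end{equation}

We also need the $L^p$ boundedness of the Riesz transforms, and two inequalities for $w=P\phi$, where $\phi\in L^p(\R^{n-1})$ is nonnegative and nonzero and $1<p\le2$:
\begin{gather}
\iint w^p\,\frac{a^2}t\le C_pN^2\|\phi\|_p^p\qquad\text{for }a\in CM(N),\label{carleson}\\
p(p-1)\iint t\,w^{p-2}|\nabla w|^2\le\|\phi\|_p^p.\label{LP}
\end{gather}
The first is Carleson's embedding theorem \cite[Chapter II, \S2]{Ste93}. For $\phi\in C_0^\infty$ the second is Green's formula for $\iint t\,\Delta(w^p)$ \cite[Chapter IV, \S2]{Ste70}, and the general case follows by Fatou's lemma.

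Finally, \eqref{ell} implies
\begin{equation}\label{young}
R\cdot\xi-sA\xi\cdot\xi\le\frac{|R|^2}{4\lambda s}\qquad(R,\xi\in\R^n,\ s>0).
\end{equation}

\subsection{Smoothing the coefficients}

\begin{proposition}\label{smooth}
If $L$ is weak-DKP with constant $M$, there is a smooth matrix function $B$ such that
\begin{equation}\label{Bprop}
|B|\lesssim1,\qquad B_{nn}\ge\lambda,\qquad\alpha:=|A-B|+t|\nabla B|\lesssim1,
\end{equation}
and $\alpha\in CM(CM')$ with $M'=1+M$ and $C=C(n)$.
\end{proposition}

\begin{proof}
Let $\varphi\ge0$ be smooth, supported in $\{|Y|<1/10\}$ and of integral $1$. Put $B(X):=t^{-n}\int A(Y)\varphi((Y-X)/t)\,dY$. Then \eqref{Bprop} holds. If $Y=(y,s)$ lies in $W'(X):=D(x,t)\times(5t/4,7t/4)$, the ball of center $Y$ and radius $s/10$ is contained in $W(X)$. So for every constant matrix $A_0$,
\[
|B(Y)-A_0|+s|\nabla B(Y)|\le C\fint_{W(X)}|A-A_0|.
\]
Hence $\fint_{W'(X)}\alpha^2\le C\osc_A(X)^2$. Integrate this against $dx\,dt/t$ over $D(x_0,2r)\times(0,r)$. By Fubini's theorem, the left-hand side controls the integral of $\alpha^2/t$ over $D(x_0,r)\times(0,r)$.
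\end{proof}

\subsection{Approximate solutions}
In this subsection and the next, $A$ and $B$ are any matrices that satisfy \eqref{ell} and \eqref{Bprop}, with $B$ smooth, and
\[
\tau:=t/B_{nn}.
\]
Thus $\tau$ is comparable to $t$, and $\nabla\tau=e_n/B_{nn}+O(\alpha)$.

\begin{proposition}\label{approx}
Let $k$ be locally Lipschitz and $h$ be smooth in $\R^n_+$. There are vector fields $E$ and $E'$ such that
\begin{align}
\diver A\nabla(\tau k)&=\partial_tk+\diver E,&|E|&\lesssim\alpha|k|+t|\nabla k|,\label{id1}\\
\diver A\nabla h&=\partial_t(B\nabla h)_n+\diver E',&|E'|&\lesssim\alpha|\nabla h|+t|\nabla^2h|.\label{id2}
\end{align}
\end{proposition}

\begin{proof}
Since mixed derivatives commute, every locally Lipschitz field $V=(V',V_n)$ satisfies
\begin{equation}\label{swap}
\diver V=\partial_tV_n+\diver\big(-t\,\partial_tV',\ t\diver_xV'\big).
\end{equation}
For \eqref{id1}, take $V=kBe_n/B_{nn}$. Then $V_n=k$, and both $A\nabla(\tau k)-V$ and $t\nabla V$ are $O(\alpha|k|+t|\nabla k|)$. For \eqref{id2}, take $V=B\nabla h$.
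\end{proof}

\subsection{A bounded supersolution}

\begin{proposition}\label{weight}
Let $\beta\in CM(N)$ have compact support in $\R^n_+$, and suppose that $\alpha\le\beta\le K$. There is $g\in H$ with $0\le g\le1$ such that, for every nonnegative $\Theta\in H$,
\begin{equation}\label{super}
\iint A\nabla\Theta\cdot\nabla g\ge\iint\Theta\Big(\kappa\frac{\beta^2}{t^2}+\frac\lambda2|\nabla g|^2\Big),
\end{equation}
where $\kappa=e^{-C(1+N^2)}$ and $C=C(n,\lambda,K)$.
\end{proposition}

\begin{proof}
Put $q:=\beta^2/t^2$. The Lax--Milgram theorem gives $v\in H$ with $L^*v+qv=q$. Testing with $v^-$ and $(v-1)^+$ shows that $0\le v\le1$. So $\psi:=1-v$ satisfies
\begin{equation}\label{schr}
L^*\psi+q\psi=0,\qquad0\le\psi\le1.
\end{equation}
We claim that $\psi^2\ge\kappa$. If so, $g:=1-\psi^2=v(2-v)$ belongs to $H$, and
\[
L^*g=2q\psi^2+2A\nabla\psi\cdot\nabla\psi\ge\kappa q+\frac\lambda2|\nabla g|^2.
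\]
This is \eqref{super} for nonnegative $\Theta\in C_0^\infty$. The general case follows by approximation and Fatou's lemma.

To prove the claim, fix $X_0=(x_0,r)$ and $\varepsilon>0$, and set
\[
\ell:=\log\frac{1+\varepsilon}{\psi+\varepsilon},\qquad k(X):=\Big[\Big(1-\frac{|X-(x_0,0)|}{2r}\Big)^+\Big]^2.
\]
Then $\ell\ge0$, and $\ell\in H$ because it is a Lipschitz function of $v$ that vanishes when $v=0$. Testing \eqref{schr} with $\tau k/(\psi+\varepsilon)\in H$ gives
\[
\iint A\nabla(\tau k)\cdot\nabla\ell+\iint\tau k\,A\nabla\ell\cdot\nabla\ell=\iint q\tau k\,\frac\psi{\psi+\varepsilon}\le\iint q\tau k.
\]
By \eqref{id1}, the first integral equals $\iint(-\partial_tk)\,\ell+\iint E\cdot\nabla\ell$. Here $\ell$ is an admissible test function by Hardy's inequality, since $\nabla(\tau k)$, $E$ and $t\,\partial_tk$ are in $L^2$. Moreover $|E|\lesssim\sqrt k\,(\alpha+t/r)$. Therefore, by \eqref{young},
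\begin{align*}
\iint(-\partial_tk)\,\ell&\le\iint_{\{k>0\}}\Big(q\tau k+\frac{|E|^2}{4\lambda\tau k}\Big)\\
&\lesssim\iint_{D(x_0,2r)\times(0,2r)}\Big(\frac{\beta^2}t+\frac t{r^2}\Big)\lesssim(1+N^2)\,r^{n-1}.
\end{align*}
Now $-\partial_tk\ge0$ everywhere, and $-\partial_tk\ge1/(12r)$ on the ball $U$ of center $X_0$ and radius $r/2$. Hence $\fint_U\ell\lesssim1+N^2$. Letting $\varepsilon\to0$, we get $\sup_U\psi\ge e^{-C(1+N^2)}$, and \eqref{harnack} gives the claim at $X_0$.
\end{proof}

\subsection{Linearizing the maximal function}

\begin{proposition}\label{linear}
If $G\ge0$ is locally integrable in $\R^n_+$, then
\[
\int_{\R^{n-1}}\Big(\sup_{X\in\Gamma(x)}\fint_{W^*(X)}G\Big)dx\lesssim\sup_\gamma\iint G\,\frac{\gamma^2}t,
\]
where $\gamma$ ranges over the functions in $CM(1)$ with $0\le\gamma\le1$ and compact support in $\R^n_+$.
\end{proposition}

\begin{proof}
The averages are continuous in $X$. By monotone convergence, we may thus restrict $X$ to finitely many points $X_j=(x_j,t_j)$. Let $S_j\subset D(x_j,t_j)$ be the set of $x$ for which $j$ is the first index that attains the supremum. The $S_j$ are disjoint, and the left-hand side equals
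\[
\sum_j|S_j|\fint_{W^*(X_j)}G=\iint G\,\frac{\gamma^2}t,\qquad\text{where }\gamma^2:=t\sum_j\frac{|S_j|}{|W^*(X_j)|}\one_{W^*(X_j)}.
\]
If $(y,s)\in W^*(X_j)$, then $s/3<t_j<2s$ and $S_j\subset D(y,8s)$. By disjointness, $\gamma\lesssim1$. Also, if $W^*(X_j)$ meets $D(x_0,r)\times(0,r)$, then $S_j\subset D(x_0,9r)$. So the integral of $\gamma^2/t$ over that set is at most $|D(x_0,9r)|$. It remains to divide $\gamma$ by a constant.
\end{proof}

\section{Proof of the main theorem}\label{S3}

\subsection{The half-space}
Let $B$ and $\alpha$ be given by Proposition \ref{smooth}. From now on we use only \eqref{ell}, \eqref{Bprop} and the bound $\alpha\in CM(C(1+M))$. Fix $1<p\le2$ and a nonzero $f\in C_0^\infty(\R^{n-1})$, and write $u:=u_f$ and $h:=Pf$.

\medskip\noindent{\bf Step 1: We may assume that $A=B=I$ outside a compact subset of $\R^n_+$.}
Let $\zeta$ be a smooth cutoff, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and let $\chi_j(X):=\zeta(|X|/j)(1-\zeta(jt))$. Since
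\[
t|\nabla\chi_j|\lesssim(t/j)\one_{\{t\le2j\}}+\one_{\{1\le jt\le2\}},
\]
the matrices $A_j:=I+\chi_j(A-I)$ and $B_j:=I+\chi_j(B-I)$ satisfy our three assumptions uniformly in $j$. The corresponding solutions $u_j$ satisfy $\lambda\|\nabla(u_j-u)\|_2\le\|(A-A_j)\nabla u\|_2\to0$. So $\tN(\nabla u)\le\liminf\tN(\nabla u_j)$, and by Fatou's lemma it suffices to prove \eqref{Rp} for $A_j$. This reduction serves only to make integrals converge.

\medskip\noindent{\bf Step 2: Three approximate solutions.}
We have $\partial_ih=P\phi_i$, where $\phi_i:=\partial_if$ for $i<n$ and $\phi_n:=-(-\Delta_x)^{1/2}f$. These functions are in $L^1\cap L^\infty$, and $\|\phi_i\|_p\le C_p\|\nabla f\|_p$ because the Riesz transforms are bounded. Set
\[
\rho:=\sum_{i=1}^nP|\phi_i|,\qquad\sigma:=\alpha\rho+t|\nabla\rho|+t|\nabla^2h|.
\]
Then $\rho$ is positive and harmonic, and $|\nabla h|\le\rho$. Let $w$ run over the nonzero functions among the $P(\phi_i^\pm)$. Each is positive and harmonic, so $t|\nabla w|\lesssim w\le\rho$, and $\rho^{p-2}\le w^{p-2}$. Also $|\nabla\rho|+|\nabla^2h|\lesssim\sum_w|\nabla w|$. With \eqref{carleson} and \eqref{LP}, this gives
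\begin{equation}\label{data}
\sigma\lesssim\rho,\qquad\iint\rho^{p-2}\frac{\sigma^2}t\le C_p(1+M^2)\|\nabla f\|_p^p.
\end{equation}

Define $Z=(Z_1,Z_2)$ by
\[
Z_1:=\frac{u-h}\tau+(B\nabla h)_n,\qquad Z_2:=\rho,
\]
so that
\begin{equation}\label{Zcontrols}
|u-h|/t+|\nabla h|\lesssim|Z|.
\end{equation}
There are fields with $|E_0|\lesssim\alpha$ and $|E_1|+|E_2|\lesssim\sigma$ such that
\begin{equation}\label{system}
\diver A\nabla\tau=\diver E_0,\qquad\diver A\nabla(\tau Z_i)=\diver E_i\quad(i=1,2).
\end{equation}
Indeed, the first equation is \eqref{id1} with $k=1$. For $i=2$, use \eqref{id1} with $k=\rho$ and note that $\partial_t\rho=\diver(t\nabla\rho)$. For $i=1$, write $\tau Z_1=u-h+\tau k$ with $k=(B\nabla h)_n$, and subtract \eqref{id2} from \eqref{id1}. The terms $\partial_tk$ cancel, and $Lu=0$.

\medskip\noindent{\bf Step 3: The convexity inequality.}
Let $\Phi_i$ and $\Phi_{ij}$ be the first and second derivatives of $|\cdot|^p$ at the point $Z$, which is never $0$. Put
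\[
\Theta:=\tau|Z|^p,\qquad\Phi_0:=|Z|^p-\sum_{i=1}^2Z_i\Phi_i=(1-p)|Z|^p,\qquad F:=\sum_{i=0}^2\Phi_iE_i.
\]
In the remaining sums, $i$ and $j$ range over $\{1,2\}$. The chain rule gives $\nabla\Phi_i=\sum_j\Phi_{ij}\nabla Z_j$ and
\[
\nabla\Phi_0=-\sum_iZ_i\nabla\Phi_i,\qquad\nabla\Theta=\Phi_0\nabla\tau+\sum_i\Phi_i\nabla(\tau Z_i).
\]
Let $\varphi\in C_0^\infty(\R^n_+)$ with $0\le\varphi\le1$. Since $Z$ is continuous and in $W^{1,2}_{loc}$, we can test the three equations \eqref{system} with $\varphi\Phi_0$, $\varphi\Phi_1$ and $\varphi\Phi_2$. Adding the results and writing $R_i:=E_i-Z_iE_0$, we find
\begin{equation}\label{kato}
\begin{split}
\iint(A\nabla\Theta-F)\cdot\nabla\varphi&=\iint\varphi\sum_{i,j}\Phi_{ij}\,(R_i-\tau A\nabla Z_i)\cdot\nabla Z_j\\
&\le\iint\frac1{4\lambda\tau}\sum_{i,j}\Phi_{ij}\,R_i\cdot R_j.
\end{split}
\end{equation}
For the inequality, diagonalize the positive definite matrix $(\Phi_{ij})$ at each point and apply \eqref{young}.

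The eigenvalues of $(\Phi_{ij})$ are at most $p|Z|^{p-2}\le2\rho^{p-2}$, and by homogeneity $\sum\Phi_{ij}Z_iZ_j=p(p-1)|Z|^p$. Hence
\[
\sum_{i,j}\Phi_{ij}R_i\cdot R_j\le2\sum_{i,j}\Phi_{ij}E_i\cdot E_j+2p(p-1)|Z|^p|E_0|^2\lesssim m,
\]
where
\[
m:=\rho^{p-2}\sigma^2+(p-1)\alpha^2|Z|^p.
\]
Also $|F|\lesssim|Z|^{p-1}\sigma+(p-1)\alpha|Z|^p$. Together with \eqref{kato}, these bounds give
\begin{equation}\label{sub}
\iint(A\nabla\Theta-F)\cdot\nabla\varphi\lesssim\iint\frac mt,\qquad\frac{|F|^2}\Theta\lesssim\frac mt.
\end{equation}

We now check that $\Theta\in H$ and $F\in L^2$. The size of these norms will play no role. By Step 1, $u-h$ is harmonic in a strip $0<t<\delta$. It is bounded and vanishes at $t=0$, so the maximum principle gives $|u-h|\le2\|f\|_\infty\,t/\delta$. With Hardy's inequality, $(u-h)/t\in L^2\cap L^\infty$. Next, $\rho(\cdot,t)$ is bounded in $L^1$ and $\rho\le C_f(1+t)^{1-n}$, so $\rho\in L^{2p}\cap L^\infty$. Thus $Z\in L^{2p}\cap L^\infty$. Since $t|\nabla Z|\lesssim|Z|+|\nabla(u-h)|$, we conclude that
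\[
\Theta/t+|\nabla\Theta|+|F|\lesssim|Z|^p+|Z|^{p-1}|\nabla(u-h)|\in L^2.
\]
By approximation, \eqref{sub} therefore holds for every $\varphi\in H$ with $0\le\varphi\le1$.

\medskip\noindent{\bf Step 4: Conclusion.}
Let $\gamma$ be as in Proposition \ref{linear}. Apply Proposition \ref{weight} to $\beta:=\alpha+\gamma$. It provides a function $g$, with $\kappa=e^{-C(1+M^2)}$ independent of $\gamma$ and $p$. By \eqref{super}, and by \eqref{sub} with $\varphi=g$,
\begin{align*}
\iint\Theta\Big(\kappa\frac{\beta^2}{t^2}+\frac\lambda2|\nabla g|^2\Big)&\le\iint A\nabla\Theta\cdot\nabla g\le\iint F\cdot\nabla g+C\iint\frac mt\\
&\le\frac\lambda2\iint\Theta|\nabla g|^2+C'\iint\frac mt.
\end{align*}
The first inequality shows that $\iint\Theta|\nabla g|^2$ is finite, so we can cancel it. As $\alpha\le\beta$, we obtain
\[
\kappa\iint|Z|^p\frac{\beta^2}t\le C_1\iint\rho^{p-2}\frac{\sigma^2}t+C_1(p-1)\iint|Z|^p\frac{\beta^2}t
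\]
with $C_1=C_1(n,\lambda)$. The last integral is finite because $\beta$ has compact support. We choose $C_0$ so that $C_1(p-1)\le\kappa/2$ for every $p$ allowed in the theorem. The last term is then absorbed, and \eqref{data} gives
\begin{equation}\label{embed}
\iint|Z|^p\frac{\gamma^2}t\le C_p\,\kappa^{-1}(1+M^2)\|\nabla f\|_p^p.
\end{equation}

Finally, apply \eqref{cacc} with $c$ equal to the average of $h$ on $W^*(X)$. Poincar\'e's inequality and \eqref{Zcontrols} give
\[
\Big(\fint_{W(X)}|\nabla u|^2\Big)^{1/2}\lesssim\fint_{W^*(X)}\Big(\frac{|u-h|}t+|\nabla h|\Big)\lesssim\Big(\fint_{W^*(X)}|Z|^p\Big)^{1/p}.
\]
So \eqref{Rp} follows from \eqref{embed} and Proposition \ref{linear} with $G=|Z|^p$. This proves Theorem \ref{main}.\qed

\subsection{The domain $\R^n\setminus\R^d$}
The same argument recovers the higher codimensional theorem of \cite{Fen23}, for the degenerate operators of \cite{DFM21}. Let $1\le d<n-1$, write $X=(x,t)\in\R^d\times(\R^{n-d}\setminus\{0\})$, and put
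\[
s:=|t|,\qquad\theta:=t/s,\qquad\partial_s:=\theta\cdot\nabla_t,\qquad\Div V:=s^{n-d-1}\diver(s^{d+1-n}V).
\]
We define $H$, $\Gamma$, $W$, $W^*$, $\tN$ and $CM$ as before, with $\R^d$ as the boundary, $s$ as the height, and the measure $s^{d+1-n}dx\,dt=dx\,ds\,d\theta$. Poisson extensions are taken in $\R^{d+1}_+$ and viewed as functions of $(x,s)$.

\begin{theorem}
Let $A$ satisfy \eqref{ell} in $\R^n\setminus\R^d$. Suppose that $|A-B|\in CM$ for a matrix
\[
B=\begin{bmatrix}B_1&B_2\\B_3&b_4I_{n-d}\end{bmatrix},
\]
and that $s|\nabla b|\in CM$, where either
\begin{enumerate}[(i)]
\item $b=(B_1,B_2,B_3,b_4)$, or
\item $B_2=\mathbf b_2\theta^T$, $B_3=\theta\,\mathbf b_3^T$ and $b=(B_1,\mathbf b_2,\mathbf b_3,b_4)$.
\end{enumerate}
Then the regularity problem for $-\diver(s^{d+1-n}A\nabla)$ is solvable in $L^p(\R^d)$ for all $p>1$ close enough to $1$.
\end{theorem}

\begin{proof}
We repeat the proof with $\Div$, $\partial_s$ and $d$ in place of $\diver$, $\partial_t$ and $n-1$. The estimates \eqref{cacc} and \eqref{harnack} still hold, because the weight is comparable to a constant on each $W^*(X)$. Three points need an argument.

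\smallskip\noindent{\em Smoothing.} Split $A$ into blocks like $B$. Put $a:=(A_1,A_2,A_3,A_4\theta\cdot\theta)$ in case (i), and $a:=(A_1,A_2\theta,A_3^T\theta,A_4\theta\cdot\theta)$ in case (ii). Then $a$ is bounded, its last entry is at least $\lambda$, and $|a-b|\lesssim|A-B|$. By Poincar\'e's inequality on $W(X)$, we have $\osc_a\in CM$. We replace $b$ by the mollification of $a$ from the proof of Proposition \ref{smooth}. After this change, $b$ is smooth and bounded, $b_4\ge\lambda$, and $\alpha:=|A-B|+s|\nabla b|$ is bounded and in $CM$. The truncation of Step 1 preserves both forms (i) and (ii).

\smallskip\noindent{\em Approximate solutions.} Let $\tau:=s/b_4$. Since $\Div(0,k\theta)=\partial_sk$, identity \eqref{swap} becomes
\begin{equation}\label{swap2}
\Div(V',k\theta)=\partial_sk+\Div\big(-s\,\partial_sV',\ s(\diver_xV')\,\theta\big).
\end{equation}
Neither $\partial_s$ nor $\nabla_x$ acts on $\theta$, so the choice $V'=kB_2\theta/b_4$ proves \eqref{id1}. This gives Proposition \ref{weight}, and the equations for $\tau$ and $\tau Z_2$ in \eqref{system}.

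Define $\sigma$ using the Hessian of $h$ in the variables $(x,s)$. Let $Z_1:=(u-h)/\tau+k$, where $k:=\theta\cdot B_3\nabla_xh+b_4\partial_sh$. Then $|k|+s|\nabla k|\lesssim\rho$. The function $\tau k-s\,\partial_sh$ equals $t\cdot B_3\nabla_xh/b_4$ in case (i), and $s\,\mathbf b_3\cdot\nabla_xh/b_4$ in case (ii). In both cases,
\[
\nabla(\tau k)=\big(0,\ B_3\nabla_xh/b_4+\theta\,\partial_sh\big)+O(\sigma).
\]
Hence $A\nabla(h-\tau k)=(V',0)+O(\sigma)$ with $V'=(B_1-B_2B_3/b_4)\nabla_xh$. Applying \eqref{swap2} to $(V',0)$ gives the equation for $\tau Z_1$.

\smallskip\noindent{\em Boundedness of $(u-h)/s$.} Suppose that $A=I$ for $s\le\delta$, and let $K:=2\|f\|_\infty/\delta$. The function $w:=(\pm(u-h)-Ks)^+$ lies in $H$ and vanishes for $s\ge\delta$. The set $\{w>0\}$ has finite measure by Hardy's inequality, so $\partial_sw$ is integrable, and its integral along almost every ray is $0$. Testing the equations of $u$ and $h$ with $w$ gives $\iint|\nabla w|^2=-K\iint\partial_sw=0$. So $|u-h|\le Ks$.

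\smallskip
The rest of Steps 1--4 and the proof of Proposition \ref{linear} are unchanged.
\end{proof}

\end{document}
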